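\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\BSC}{\mathsf{BSC}}
\newcommand{\BEC}{\mathsf{BEC}}
\newcommand{\GC}{\mathsf{G}}
\newcommand{\Rsep}{R_{\mathrm{sep}}}
\newcommand{\Rout}{R_{\mathrm{out}}}
\newcommand{\Om}{O_{\mathrm{m}}}
\newcommand{\Oe}{O_{\mathrm{e}}}
\newcommand{\Dm}{D_{\mathrm{m}}}
\newcommand{\De}{D_{\mathrm{e}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\trn}[1]{\lVert #1\rVert_{\mathrm{tr}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Secret Key Generation over Noisy Channels with Correlated Sources: Beyond the Less-Noisy Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

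\begin{document}
\maketitle

\begin{abstract}
We study secret key generation over a wiretap channel when the terminals observe sources that are independent of the channel. Bassi, Piantanida, and Shamai gave a two-layer inner bound for this model and proved it optimal under certain less-noisy conditions. We show that these conditions cannot be removed, for their bound or for any other. The capacity has no finite-letter formula even if the channel is degraded, and it has none even if the eavesdropper has no source. Fixed alphabets of at most twelve letters suffice. The obstruction is arithmetic. In two explicit models with weak links, a repetition scheme exceeds the two-layer bound. A new converse shows that the scheme is optimal to second order when a certain bandwidth ratio is an integer, and that no code reaches the same expression otherwise. We also treat the binary example of Bassi \emph{et al.} At a small distance $\Delta$ outside the less-noisy regime, the capacity exceeds their inner bound by $e^{-\Theta(1/\Delta)}$, whereas their outer bound exceeds it by at least $\Delta^2/16$.
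\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ sender}, Alice, has two classical ways of sharing a secret with a receiver, Bob, in the presence of an eavesdropper, Eve. She can use a noisy channel that favors Bob~\cite{wyner,ck}, or she can use observations that are correlated with his~\cite{maurer,ac}. For either resource alone, with one-way communication, the best key rate has a single-letter formula.

In this work, both resources are present and there is no separate public channel. The noisy channel must then carry fresh secret bits and also the message that lets Bob exploit his source. Bassi, Piantanida, and Shamai~\cite{bps} proposed a scheme with two source layers and two channel layers. They proved it optimal when Eve has the less noisy channel, when Eve has the less noisy source, and when Bob has both the less noisy channel and the less noisy source. The natural goal is a capacity formula that needs none of these hypotheses. We prove that there is no finite-letter formula, even if one half of the last hypothesis is kept.

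\subsection{Related Work}

The model goes back to Khisti \emph{et al.}~\cite{kdw} and Prabhakaran \emph{et al.}~\cite{per}, who found the capacity under degradedness assumptions on the components of the source and of the channel. Cao and Kang~\cite{ck2} solved the case of a noiseless public link together with a noiseless secure link. The best known inner bound is due to Bunin \emph{et al.}~\cite{bunin}. It lets the channel input depend directly on the source, and it contains the bound of~\cite{bps} for one channel use per source symbol. Such a direct dependence was found to be useful for secure source transmission by Villard \emph{et al.}~\cite{vps}.

K\"orner~\cite{korner} discussed what should count as a single-letter characterization. Finite-letter formulas have been ruled out for some channels with memory~\cite{agarwal,boche}, and the capacities of several memoryless networks have recently been shown to be uncomputable (see~\cite{gaussnet} and the references there). In the other direction, Li~\cite{li} and Salek and Smith~\cite{salek} obtain general characterizations by allowing auxiliary variables on unbounded alphabets. Our argument does not use computability. It rests on Wilkie's theorem~\cite{wilkie} that the real exponential field is o-minimal. O-minimal structures also appear in~\cite{onebit}, in a study of expressions for the capacity of one-bit MIMO channels.

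Our converses use several known tools. Payar\'o and Palomar~\cite{pp} computed the Hessian of mutual information in Gaussian channels and deduced its joint concavity in the signal-to-noise ratios. Kireeva and Mourrat~\cite{km} showed that this concavity fails for other channels, which is why we pass through Gaussian ones. The equality case is controlled by Marton's coupling~\cite{marton} and by a form of the theorem of Friedgut, Kalai, and Naor~\cite{fkn}. For the binary example we use a computation in the style of Bakry and \'Emery~\cite{be}.

\subsection{Contributions and Organization of the Paper}

We exhibit two models, one with a degraded channel and one with no source at Eve, in which a dithered repetition scheme beats the bound of~\cite{bps}. We determine their capacities to second order at integer values of a parameter $\ell$, and we prove a strictly smaller upper bound at all other values (Theorem~\ref{th:second}). The capacity therefore defines the integers, which no finite-letter formula can do. As a result, the less-noisy regimes solved in~\cite{bps} are exactly those that have such a formula (Theorem~\ref{th:table}). For the binary example of~\cite{bps}, we show that the two-layer bound stops being optimal as soon as the less-noisy condition fails, and we find the order of the logarithm of its loss (Theorem~\ref{th:example}).

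Section~\ref{sec:prelim} contains definitions and known results. Section~\ref{sec:main} states the main results, and Section~\ref{sec:example} treats the binary example. Theorem~\ref{th:second} is proved in Section~\ref{sec:proof}. Section~\ref{sec:summary} concludes the paper.

\subsection*{Notation and Conventions}

Logarithms are natural, $h$ is the binary entropy function, and $x^+=\max\{x,0\}$. A \emph{bit} takes the values $\pm1$. We write $Y\succeq Z$ if the channel to $Y$ is less noisy than the channel to $Z$, that is, $I(U;Y)\ge I(U;Z)$ for every Markov chain $U-X-(Y,Z)$. It is \emph{more capable} if $I(X;Y)\geq I(X;Z)$ for every input law. The same terms apply to the channels from $A$ to $B$ and $E$. For $|z|\le1$ let
\begin{equation}\label{eq:phi}
\phi(z)=\ln2-h\Big(\frac{1+z}2\Big)=\sum_{j\ge1}\frac{z^{2j}}{2j(2j-1)} .
\end{equation}
The series gives $z^2/2\le\phi(z)\le\min\{z^2\ln2,\;z^2/2+z^4\}$, and $\phi(z\sqrt r)\le r\phi(z)$ for $0\le r\le1$.

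\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Definition}

All alphabets are finite. Alice, Bob, and Eve observe $A^n$, $B^n$, and $E^n$, drawn i.i.d.\ from $p(abe)$. From $A^n$ and private randomness, Alice computes a key $K\in\{1,\dots,\lceil e^{nR}\rceil\}$ and an input $X^m$ to the memoryless channel $p(yz|x)$. Bob forms an estimate $\hat K$ from $\bar Y=(B^n,Y^m)$, and Eve holds $\bar Z=(E^n,Z^m)$.

\begin{definition}[Capacity]
A rate $R$ is achievable at bandwidth ratio $\eta$ if, for every $\varepsilon>0$ and all large $n$, some code satisfies
\[
m/n\le\eta+\varepsilon,\qquad \Pr\{\hat K\ne K\}\le\varepsilon,\qquad I(K;\bar Z)\le n\varepsilon,\qquad nR-H(K)\le n\varepsilon .
\]
The capacity $C$ is the supremum of the achievable rates.
\end{definition}

By Fano's inequality, an achievable rate has a sequence of codes with $m\le\eta n+o(n)$, $H(K|\bar Y)=o(n)$, and
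\begin{equation}\label{eq:fano}
nR\le H(K|\bar Z)+o(n)= I(K;\bar Y)-I(K;\bar Z)+o(n).
\end{equation}

\subsection{Known Bounds}

\begin{theorem}[Bassi \emph{et al.}~\cite{bps}]\label{th:bps}
Let $\Rsep$ be the maximum of
\begin{equation}\label{eq:sep}
\eta\big[I(T;Y|Q)-I(T;Z|Q)\big]+I(V;B|U)-I(V;E|U)
\end{equation}
over Markov chains $Q-T-X-(Y,Z)$ and $U-V-A-(B,E)$ such that
\begin{equation}\label{eq:sepcond}
I(U;A|B)\le\eta I(Q;Y),\qquad I(V;A|B)\le\eta I(T;Y).
\end{equation}
Let $\Rout$ be the maximum of~\eqref{eq:sep} with $Q$ constant, subject only to $I(V;A|B)\le\eta I(X;Y)$. The auxiliary alphabets can be bounded in both cases, and $\Rsep\le C\le\Rout$. Moreover, $C=\Rsep$ if $Z\succeq Y$, if $E\succeq B$, or if both $Y\succeq Z$ and $B\succeq E$.
\end{theorem}

The next result is~\cite[Thm.~1]{bunin} with no message, applied to blocks of $N$ source symbols and $M$ channel uses.

\begin{theorem}[Bunin \emph{et al.}~\cite{bunin}]\label{th:bunin}
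Let $M/N\le\eta$, fix $p(u,v,x^M|a^N)$, and put $\bar Y=(B^N,Y^M)$ and $\bar Z=(E^N,Z^M)$. If
\begin{equation}\label{eq:bunincond}
I(U;\bar Y)\ge I(U;A^N)\quad\text{and}\quad I(UV;\bar Y)\ge I(UV;A^N),
\end{equation}
then $NC\ge I(V;\bar Y|U)-I(V;\bar Z|U)$.
\end{theorem}

\subsection{Finite-Letter Formulas}

\begin{definition}[Finite-letter formula]\label{def:formula}
Fix the six alphabets. A finite-letter formula is a function of $(p(abe),p(yz|x),\eta)$ whose graph is first-order definable in $\bR_{\exp}=(\bR,+,\cdot,<,\exp)$, with arbitrary real constants allowed.
\end{definition}

An entropy is a definable function of a probability vector of fixed length. The definition therefore covers every expression built from entropies of finitely many letters and finitely many auxiliary variables on bounded alphabets. It allows any finite nesting of maxima, minima, constraints, closures, and convex hulls. The number of letters and the cardinality bounds may depend on the six alphabets in any way.

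Wilkie's theorem~\cite{wilkie} states that every subset of $\bR$ definable in $\bR_{\exp}$ is a finite union of points and intervals.

\subsection{Divergences and Symmetric Channels}

Under the \emph{reference law}, the source has its true distribution and the channel inputs are i.i.d., uniform, and independent of the source. For a collection $O$ of source and channel variables with reference law $P^\circ_O$, put
\[
D(O)=D(P_O\|P_O^\circ),\qquad D(O|V)=\bE\,D(P_{O|V}\|P^\circ_O).
\]
Then $I(V;O|U)=D(O|UV)-D(O|U)$. The \emph{profile} $\delta$ of a channel maps an input law to the divergence of its output law from the output law of a uniform input.

\begin{lemma}\label{lem:replace}
Let $O_1,\dots,O_N$ be the outputs of independent channels with inputs $W_1,\dots,W_N$, which are independent and uniform under the reference law. Let $V-W^N-O^N$. Replacing one channel by a channel with a pointwise larger profile does not decrease $D(O^N|V)$. Replacing it by a more capable channel does not decrease $I(W^N;O^N|V)$.
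\end{lemma}
\begin{IEEEproof}
Apply the chain rule with the replaced output $O_i$ last, and let $O_{-i}$ denote the other outputs. The only term that changes is $\bE\,\delta(P_{W_i|VO_{-i}})$ in the first case and $I(W_i;O_i|VO_{-i})$ in the second.
\end{IEEEproof}

For a symmetric channel from a bit $W$ to $O$, let $\Theta=\bE[W|O]$ under a uniform input. The likelihood of the output relative to its reference law is $1+W\Theta$, and $\Theta$ has a symmetric law. An input of mean $u$ thus has profile $\delta(u)=\bE\,\phi(u\Theta)$ and mutual information $\delta(1)-\delta(u)$.

Let $\BSC_r$ be the binary symmetric channel with crossover probability $(1-\sqrt r)/2$, and let $\BEC_r$ be the erasure channel with erasure probability $1-r$. Both have $\bE\Theta^2=r$. For any symmetric channel with $\bE\Theta^2=r$ we have $r^j\le\bE\Theta^{2j}\le r$. Hence, by~\eqref{eq:phi},
\begin{equation}\label{eq:extreme}
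\delta_{\BSC_r}(u)=\phi(u\sqrt r)\le\delta(u)\le r\phi(u)=\delta_{\BEC_r}(u),
\end{equation}
a comparison of the kind used in~\cite{rp}. We also need the known fact~\cite{nair} that
\begin{equation}\label{eq:capable}
\BEC_x\text{ is more capable than }\BSC_r\quad\text{if }x\ln2\ge\phi(\sqrt r).
\end{equation}
It follows from~\eqref{eq:phi} and Chebyshev's sum inequality, since $r^j$ decreases with $j$ and $1-u^{2j}$ increases.

\section{Main Results}\label{sec:main}

We first analyze two models with weak links. We then deduce which less-noisy regimes have a finite-letter formula.

\subsection{Second-Order Characterization of the Secret Key Rate}

Both models depend on a real number $\ell\ge3$ and a small $t>0$. We put $t'=t+t^{3/2}$. All noise variables are independent. Throughout, $t\downarrow0$ with $\ell$ fixed, and the constants in $O(\cdot)$ depend only on $\ell$.

\subsubsection{Model 1 (Degraded Channel)}
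Alice observes three independent uniform bits, $A=(S,G,G')$. Bob and Eve observe
\[
B=(B_1,B_2),\qquad B_1=\BEC_{3\ell t'}(S),\qquad B_2=(\sigma,\,G'G^{\sigma}),\qquad E=(G,E_1),\qquad E_1=\BSC_{4\ell t}(S),
\]
where $\sigma$ is uniform on $\{0,1\}$. The channel input is a pair of bits $X=(X_0,X_1)$, and
\[
Y=(X_0,Y_1),\qquad Y_1=\BSC_{2t'}(X_1),\qquad Z=\BSC_{t/(2t')}(Y_1).
\]
The channel from $X_1$ to $Z$ is thus $\BSC_t$. The bandwidth ratio is $\eta=\ell$. Define
\begin{gather*}
c_1=3\ell t'\ln2-\phi(\sqrt{4\ell t}),\qquad c_2=\ln2+\phi(\sqrt{2t'})-\phi(\sqrt t),\\
R_1=c_1+\tfrac12\ln2+\ell c_2,\qquad \Lambda_1=4(C-R_1)/t^2 .
\end{gather*}

\subsubsection{Model 2 (No Source at Eve)}
The bandwidth ratio is $\eta=\ell t^2$, and $\nu=O(t^2)$ is defined by
\begin{equation}\label{eq:nu}
(1-t^2)\,\nu\ln2=\eta\,(\ln4+\ell t^2).
\end{equation}
Alice observes $A=(F,S)$. Here $S$ is a uniform bit, and $F\in\{0,1\}$ is an independent \emph{type} with $\Pr\{F=1\}=t^2$. Bob observes $B=(F,B_1)$, where $B_1=\BSC_{\ell t}(S)$ if $F=1$ and $B_1=\BEC_{1-\nu}(S)$ if $F=0$. The variable $E$ is constant. The channel input is $X=(X_0,X_1)$, where $X_0\in\{\pm1\}^2$ and $X_1$ is a bit, and
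\[
Y=\big(X_0,\BSC_t(X_1)\big),\qquad Z=\big(\chi,\BSC_{2t'}(\chi(X_0)X_1)\big).
\]
Here $\chi$ is uniform over the four characters of the group $\{\pm1\}^2$. Define
\[
R_2=h(t^2)+2\eta\ln4+(1-t^2)(1-2\nu)\ln2,\qquad \Lambda_2=2(C-R_2)/t^4 .
\]

\begin{theorem}\label{th:second}
Let $\omega(\ell)=\dist(\ell,\bZ)^2/(4900(1+\ell))$. In Model $i\in\{1,2\}$, for every $\ell\ge3$ and all sufficiently small $t$:
\begin{enumerate}
\item[(a)] $\Rsep\le R_i$;
\item[(b)] $\Lambda_i\le\ell^2+\ell-\omega(\ell)+O(t^{1/4})$;
\item[(c)] if $\ell$ is an integer, then $\Lambda_i\ge\ell^2+\ell-O(t^{1/2})$.
\end{enumerate}
In particular, $\Lambda_i\to\ell^2+\ell$ as $t\downarrow0$ if and only if $\ell$ is an integer.
\end{theorem}
\begin{IEEEproof}
For (c), Alice sends weakly observed source bits $\ell$ times each, multiplied by a dither. For (b), a concavity inequality bounds the gain of every code. Near equality forces almost every such source bit to be repeated $\ell$ times, which is impossible for fractional $\ell$. Parts (b) and (c) are proved in Section~\ref{sec:proof}, and part (a) in Appendix~\ref{app:sep}.
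\end{IEEEproof}

\begin{remark}
Only the bits $S$ and $X_1$ interact in an essential way. The other components set the prices of the two constraints in~\eqref{eq:bunincond}. In Model~1, each nat that Bob learns about $G$ is worth half a nat of key, and $X_0$ makes the second constraint inactive. In Model~2, the symbols of type~$0$ consume the rate of $X_0$, so additional rate is valuable. The mask $\chi(X_0)$ prevents the use of $X_1$ as a free public channel.
\end{remark}

\subsection{Regimes with a Finite-Letter Formula}

\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{|c|c|c|c|}
\cline{2-4}
\multicolumn{1}{c|}{} & $E\succeq B$ & $B\succeq E$ & any source\\ \hline
$Z\succeq Y$ & $C=0$ & $C=\Rsep$ & $C=\Rsep$\\ \hline
$Y\succeq Z$ & $C=\Rsep$ & $C=\Rsep$ & no formula\\ \hline
any channel & $C=\Rsep$ & no formula & no formula\\ \hline
\end{tabular}
\vspace{1mm}
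\caption{The six solved regimes are those of~\cite{bps}. The other three are settled by Theorem~\ref{th:table}.\label{tab:regimes}}
\end{table}

\begin{theorem}\label{th:table}
No finite-letter formula equals the secret key capacity on either of the following classes:
\begin{enumerate}
\item[(i)] physically degraded channels, $X-Y-Z$, where $(A,B,E,X,Y,Z)$ have alphabets of sizes $(8,12,4,4,4,2)$;
\item[(ii)] sources with constant $E$, where the alphabets have sizes $(4,5,1,8,8,8)$.
\end{enumerate}
Consequently, among the nine regimes of Table~\ref{tab:regimes}, exactly the six covered by Theorem~\ref{th:bps} have a finite-letter formula for all alphabet sizes.
\end{theorem}
\begin{IEEEproof}
Model~1 belongs to class (i) and Model~2 to class (ii). Their transition probabilities, their bandwidth ratios, and $R_i$ are definable functions of $(\ell,t)$. If a finite-letter formula gave $C$ on the corresponding class, then $\Lambda_i(\ell,t)$ would be definable. Limits are first-order statements, so the set
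\[
\Big\{\ell\ge3:\ \lim_{t\downarrow0}\Lambda_i(\ell,t)=\ell^2+\ell\Big\}
\]
would be definable too. By Theorem~\ref{th:second} this set is $\{3,4,5,\dots\}$, contrary to Wilkie's theorem. Finally, class (i) satisfies $Y\succeq Z$ and class (ii) satisfies $B\succeq E$.
\end{IEEEproof}

\begin{remark}
The auxiliary alphabets in Theorem~\ref{th:bunin} can be bounded~\cite{bunin}. Hence that bound is not tight on either class when $N$ and $M$ are limited to any fixed range, even with time sharing. Likewise, no finite-letter outer bound is tight on either class. The proof applies without change to every o-minimal expansion of $\bR_{\exp}$.
\end{remark}

\section{The Binary Example with BEC/BSC Sources}\label{sec:example}

\subsection{System Model}

We return to the example of~\cite[Sec.~IV]{bps}, in which $\eta=1$. The source $A$ is a uniform bit. Bob observes it with erasure probability $\beta$, and Eve with crossover probability $\epsilon\in(0,\frac12)$. The channel input is a bit, $Y=X$, and $Z$ has crossover probability $\zeta\in(0,\frac12)$. Put
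\[
x=1-\beta,\qquad r=(1-2\epsilon)^2,\qquad s=(1-2\zeta)^2,\qquad \Delta=r-x=\beta-4\epsilon(1-\epsilon),
\]
so that $B=\BEC_x(A)$, $E=\BSC_r(A)$, and $Z=\BSC_s(X)$. For $\Delta\le0$ we have $B\succeq E$, and the capacity is~\cite{bps}
\[
C_0=h(\zeta)+h(\epsilon)-\beta\ln2 .
\]
We consider the range $\Delta>0$, $\beta\ln2\le h(\epsilon)$. It contains all small $\Delta>0$, and there $B$ is more capable than $E$ by~\eqref{eq:capable}.

\subsection{Capacity near the Less-Noisy Regime}

\begin{theorem}\label{th:example}
Throughout this range, $C>C_0$ and $\Rout\ge C_0+\Delta^2/16$, while $\Rsep=C_0$ whenever $\Delta\le(1-s)\beta$. Moreover, there are constants $\kappa_1,\kappa_2>0$, depending only on $\epsilon$ and $\zeta$, such that for all small $\Delta>0$,
\[
e^{-\kappa_1/\Delta}\le C-C_0\le e^{-\kappa_2/\Delta}.
\]
\end{theorem}

The upper bound needs a convexity property of the following symmetric channel. For $p\in(0,1)$, let $\mathsf{OU}_p$ map a bit $W$ to $\sqrt p\,W|N_1|+\sqrt{1-p}\,N_2$, where $N_1$ and $N_2$ are independent standard normals. Its reference output is standard normal. Two conditionally independent copies of $W|N_1|$, given the output, are jointly normal with correlation $p$. Hence $\bE\Theta^2=\frac2\pi\arcsin p$.

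\begin{lemma}\label{lem:convex}
Let $W_1,\dots,W_N$ be bits with any joint law, and let $O_i=\mathsf{OU}_{p_i}(W_i)$. Then $D(O^N)$ is a jointly convex function of the variables $\xi_i=\ln p_i-p_i\in(-\infty,-1)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:convex}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:example}]
\emph{The bounds of Theorem~\ref{th:bps}.} Since Bob's source and channel are more capable than Eve's, \eqref{eq:sep} is at most
\[
C_0+\big[D(Z|Q)-D(Y|Q)\big]+\big[D(E|U)-D(B|U)\big].
\]
By~\eqref{eq:extreme} and~\eqref{eq:sepcond}, the first bracket is at most $-(1-s)I(Q;Y)\le-(1-s)\beta I(U;A)$. The second is at most $\Delta I(U;A)$. Thus $\Rsep\le C_0$ when $\Delta\le(1-s)\beta$, and $C_0$ is attained with $V=A$, $T=X$ uniform, and $U,Q$ constant. In the outer bound, take instead $U=\BSC_{u^2}(A)$ with $u^2=\Delta/4$. This adds $\phi(u\sqrt r)-x\phi(u)\ge\Delta u^2/2-u^4=\Delta^2/16$ to $C_0$.

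\emph{Lower bound.} Let $k=\lceil\ln(2/s)/\ln(r/x)\rceil$, so that $k=O(1/\Delta)$ and $sr^k\ge2x^k$. Apply Theorem~\ref{th:bunin} with $N=M=k$, $U$ constant, and $V=(A^k,X^k)$. Alice sends the parity $X_1=A_1\cdots A_k$ in the first channel use and independent uniform bits in the others. Then
\[
D(\bar Y)=x^k\ln2,\qquad D(\bar Z)=\phi(\sqrt{sr^k})\ge x^k .
\]
Condition~\eqref{eq:bunincond} holds because $I(V;\bar Y)=(k+kx-x^k)\ln2\ge k\ln2$. Therefore
\[
C\ge C_0+\frac{D(\bar Z)-D(\bar Y)}{k}\ge C_0+\frac{(1-\ln2)\,x^k}{k}.
\]

\emph{Upper bound.} Let $W=(A^n,X^m)$. Lemma~\ref{lem:replace} gives $I(W;\bar Y|K)\ge I(W;\bar Z|K)$. By~\eqref{eq:fano},
\begin{equation}\label{eq:exconv}
nR\le I(W;\bar Y)-I(W;\bar Z)+o(n)\le nC_0+D(\bar Z)-D(\bar Y)+o(n).
\end{equation}
Let $\Gamma(p,q)$ be the divergence obtained by observing every $A_i$ through $\mathsf{OU}_p$ and every $X_j$ through $\mathsf{OU}_q$. Put $p_0=\sin(\pi x/2)$, $p_1=\sin(\pi r/2)$, $q_1=\sin(\pi s/2)$, and $q_0=(1+q_1)/2$. By~\eqref{eq:extreme} and Lemma~\ref{lem:replace},
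\[
D(\bar Z)\le\Gamma(p_1,q_1),\qquad D(\bar Y)\ge\Gamma(p_0,q_0).
\]
Since $A^n$ is uniform, the chain rule and~\eqref{eq:extreme} also give $\Gamma(p,q)\le m\frac2\pi\arcsin(q)\ln2\le mq$ for all $p,q$.

Extend $(p_0,q_0)$ and $(p_1,q_1)$ to a path $(p_\lambda,q_\lambda)$ that is affine in the coordinates of Lemma~\ref{lem:convex}. The first coordinate has slope $O(\Delta)$. It therefore stays below $-1$ up to $\lambda^*=a/\Delta$, for some constant $a>0$. The second has slope $-b$ for a constant $b>0$, so $q_\lambda\le e^{-b\lambda}$. If $\lambda^*\ge1$, convexity gives
\[
\Gamma(p_1,q_1)\le\Big(1-\frac1{\lambda^*}\Big)\Gamma(p_0,q_0)+\frac{\Gamma(p_{\lambda^*},q_{\lambda^*})}{\lambda^*}\le\Gamma(p_0,q_0)+me^{-ab/\Delta}.
\]
Substituting in~\eqref{eq:exconv} completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:second}}\label{sec:proof}

Both models reduce to one extremal problem, which we solve first. Fix $k\in\{0,3\}$; Model~1 will use $k=3$ and Model~2 will use $k=0$. For bits $S^n$ and $X^m$ with a uniform reference law, define two observations:
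\begin{itemize}
\item $\Om$ consists of every $S_i$ seen through $\BSC_{(k+1)\ell t}$ and every $X_j$ seen through $\BSC_t$;
\item $\Oe$ consists of every $S_i$ seen through $\BEC_{k\ell t'}$ and every $X_j$ seen through $\BSC_{2t'}$.
\end{itemize}
For a variable $V$ jointly distributed with $(S^n,X^m)$ and independent of the noise, put
\[
\Psi(V)=2D(\Om|V)-D(\Oe|V)-D(S^n|V).
\]

\subsection{An Extremal Inequality}

\begin{lemma}\label{lem:core}
For all sufficiently small $t$, all $n$ and $m$, and every joint law of $(V,S^n,X^m)$,
\[
\Psi(V)\le\frac{t^2}2\Big[\big(\ell^2+\ell-\omega(\ell)\big)n+2(m-\ell n)^+\Big]+O(t^{9/4})(n+m).
\]
\end{lemma}

The term $\omega(\ell)$ comes from the next lemma. For any joint law of the bits $S^n,X^m$, let
\[
\Xi=\ell^2\sum_{i,i'}\Cov(S_i,S_{i'})^2-2\ell\sum_{i,j}\Cov(S_i,X_j)^2+\sum_{j,j'}\Cov(X_j,X_{j'})^2 .
\]

\begin{lemma}\label{lem:rigid}
For every joint law and every $\theta>0$,
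\[
\Xi\ge\omega(\ell)\,n-(m-\ell n)^+-3\theta n-\theta^{-3}D(S^n).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rigid}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:core}]
It suffices to treat a constant $V$ and then average.

\emph{Passing to Gaussian channels.} Let $\GC_\gamma$ map a bit $W$ to $O=\sqrt\gamma\,W+N$, with $N$ standard normal. Here $\Theta=\tanh(\sqrt\gamma\,O)$, so $\bE\Theta^2\le\gamma(1+\gamma)$ and $\bE\Theta^4=O(\gamma^2)$. Comparison with the best linear estimator gives $\bE\Theta^2\ge\gamma/(1+\gamma)$. Thus $\GC_\gamma$ and $\BSC_\gamma$ both have profile $\frac12\gamma u^2(1+O(\gamma))$, uniformly in $u$. With $\tau=(t+t')/2$, it follows that for each fixed $c>0$ and small $t$,
\begin{equation}\label{eq:sandwich}
\delta_{\BSC_{ct}}\le\delta_{\GC_{c\tau}}\le\delta_{\BSC_{ct'}}\le\delta_{\BEC_{ct'}} .
\end{equation}
For $\lambda\in[0,1]$, let $O_\lambda$ consist of every $S_i$ seen through $\GC_{(k+2\lambda)\ell\tau}$ and every $X_j$ seen through $\GC_{2(1-\lambda)\tau}$. Put $\Gamma(\lambda)=D(O_\lambda)$. Lemma~\ref{lem:replace} and~\eqref{eq:sandwich} give
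\begin{equation}\label{eq:ends}
D(\Om)\le\Gamma(\tfrac12),\qquad D(\Oe)\ge\Gamma(0).
\end{equation}
At $\lambda=1$ only $S^n$ is observed, through a channel whose profile is at most $\phi/2$ for small $t$. The chain rule and Jensen's inequality then give
\begin{equation}\label{eq:far}
\Gamma(1)\le\tfrac12\sum_i\bE\,\phi\big(\bE[S_i|S^{i-1}]\big)=\tfrac12D(S^n).
\end{equation}

\emph{The second derivative.} Let $\mathcal I(\lambda)=I(S^nX^m;O_\lambda)$, and let $\mathcal I^\circ(\lambda)$ be its value for independent uniform bits. The channels are symmetric, so $\Gamma=\mathcal I^\circ-\mathcal I$. If $O_i=\sqrt{\gamma_i}\,W_i+N_i$ with independent standard normal $N_i$, then~\cite[Thm.~5]{pp}
\[
\frac{\partial^2I(W^N;O^N)}{\partial\gamma_i\,\partial\gamma_j}=-\tfrac12\,\bE\big[\Cov(W_i,W_j|O^N)^2\big].
\]
Hence $\mathcal I''(\lambda)=-2\tau^2\,\bE\,\Xi_\lambda$ on $(0,1)$, where $\Xi_\lambda$ is $\Xi$ evaluated at the posterior law given $O_\lambda$. For independent bits only the diagonal terms survive, so
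\[
(\mathcal I^\circ)''\ge-2\tau^2(\ell^2n+m)\geq-2\tau^2\big[(\ell^2+\ell)n+(m-\ell n)^+\big].
\]
Apply Lemma~\ref{lem:rigid} to each posterior, with $\theta=t^{1/4}$. Since
\[
D(S^n|O_\lambda)\le D(S^n)+\mathcal I(\lambda)\le D(S^n)+O(t)(n+m),
\]
we obtain $\Gamma''\ge-2\tau^2\Upsilon$ on $(0,1)$, where
\[
\Upsilon=\big(\ell^2+\ell-\omega(\ell)\big)n+2(m-\ell n)^++O(t^{1/4})(n+m)+t^{-3/4}D(S^n).
\]
As $\Gamma$ is continuous on $[0,1]$, this gives $2\Gamma(\frac12)-\Gamma(0)-\Gamma(1)\le\tau^2\Upsilon/2$. By~\eqref{eq:ends} and~\eqref{eq:far},
\[
\Psi\le\tfrac12\tau^2\Upsilon-\tfrac12D(S^n).
\]
For small $t$ the total coefficient of $D(S^n)$ is negative. Since $\tau^2=t^2+O(t^{5/2})$, the lemma follows.
\end{IEEEproof}

\subsection{Dithered Repetition}\label{ssec:rep}

Let $\ell$ be an integer. Take one uniform bit $S$ and $\ell$ independent uniform bits $\Sigma=(\Sigma_1,\dots,\Sigma_\ell)$, and set $X_j=\Sigma_jS$. The bits $S,X_1,\dots,X_\ell$ are independent and uniform. Put $\Dm=D(\Om|\Sigma)$ and $\De=D(\Oe|\Sigma)$.

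By symmetry we may condition on $\Sigma=(1,\dots,1)$. Either observation then has likelihood
\[
\tfrac12\prod_{i=0}^\ell(1+\Theta_i)+\tfrac12\prod_{i=0}^\ell(1-\Theta_i)=1+f
\]
relative to its reference law. Here $f$ is the sum of the products $\prod_{i\in I}\Theta_i$ over nonempty sets $I$ of even size. At most one of the channels is an erasure channel, so $|f|=O(\sqrt t)$. Under the reference law the $\Theta_i$ are independent and centered. With $r_i=\bE\Theta_i^2$, the divergence is therefore
\[
\tfrac12\bE f^2\,\big(1+O(\sqrt t)\big)=\tfrac12\sum_{i<j}r_ir_j+O(t^{5/2}).
\]
Thus, up to errors $O(t^{5/2})$,
\begin{equation}\label{eq:rep}
\Dm=\frac{(2k+3)\ell^2-\ell}4\,t^2,\qquad \De=\big((k+1)\ell^2-\ell\big)t^2,\qquad 2\Dm-\De=\frac{\ell^2+\ell}2\,t^2 .
\end{equation}

\subsection{Converse for Model 1}\label{ssec:conv1}

We omit the superscripts $n$ and $m$. Take $k=3$, and let $X_1$ play the role of $X$ in Lemma~\ref{lem:core}. Then $\Oe=(B_1,Y_1)$ and $\Om=(E_1,Z)$. With $J=(\Oe,X_0)$ we have $\bar Y=(B_2,J)$ and $\bar Z=(G,\Om)$. The chain rule gives
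\begin{equation}\label{eq:split}
I(K;\bar Y)-I(K;\bar Z)=\big[I(K;J|G)-I(K;\Om|G)\big]+\big[I(K;B_2|J)-I(K;G|J)\big].
\end{equation}

Let $W=(S,X_0,X_1)$. The channel is degraded, and by~\eqref{eq:capable} the output $B_1$ is more capable than $E_1$ for small $t$, because $3\ln2>2$. Lemma~\ref{lem:replace} gives $I(W;J|GK)\ge I(W;\Om|GK)$. The first bracket in~\eqref{eq:split} is therefore at most
\begin{equation}\label{eq:first}
I(W;J|G)-I(W;\Om|G)=nc_1+mc_2+D(\Om|G)-D(J|G).
\end{equation}

For the second bracket, write $P_\sigma=(G'_iG_i^{\sigma_i})_{i\le n}$. The pattern $\sigma$ is independent of $(A,K,J)$ and has the same law as its complement $1-\sigma$. Together, $P_\sigma$ and $P_{1-\sigma}$ determine $G$. Hence $H(P_\sigma|\sigma KJ)\ge\frac12H(G|KJ)$, and
\begin{align}
I(K;B_2|J)-I(K;G|J)&\le H(P_\sigma|\sigma J)-H(G|J)+\tfrac12H(G|KJ)\nonumber\\
&\le H(P_\sigma|\sigma J)-\tfrac12H(G|J)\label{eq:second}\\
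&\le\tfrac n2\ln2+\tfrac12I(G;J).\nonumber
\end{align}
Now $I(G;J)\le D(J|G)$, $D(J|G)\ge D(\Oe|G)$, and $D(S|G)=0$. Combining these facts with~\eqref{eq:fano},
\[
nR\le nc_1+mc_2+\tfrac n2\ln2+\tfrac12\Psi(G)+o(n).
\]
Since $m\le\ell n+o(n)$, Lemma~\ref{lem:core} gives part (b) for Model~1.

\subsection{Achievability for Model 1}

Apply Theorem~\ref{th:bunin} with $N=1$ and $M=\ell$. Let $X_{1,j}=\Sigma_jS$ as in Section~\ref{ssec:rep}, and let the bits $X_{0,j}$ be independent and uniform. Let $\tilde G$ be an erased copy of $G$, revealed with probability $\alpha=\De/\ln2$. Choose
\[
U=(\Sigma,\tilde G),\qquad V=(U,S,G',X_0^\ell).
\]
Since $B_2$ is independent of $G$, we have $I(U;\bar Y)=\De=\alpha\ln2=I(U;A)$. Also $I(V;\bar Y)\ge\ell\ln2\ge H(A)$. Thus~\eqref{eq:bunincond} holds.

Given $U$, the pair $(G,G')$ is independent of $(S,X^\ell)$. The output $B_2$ reveals $G'$ when $\tilde G$ is not erased or $\sigma=0$, and reveals nothing about $V$ otherwise. Hence $I(V;B_2|U)=\frac{1+\alpha}2\ln2$, while $I(V;G|U)=0$. The remaining outputs contribute $c_1+\ell c_2-\De+\Dm$. Therefore
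\[
C\ge R_1+\tfrac\alpha2\ln2-\De+\Dm=R_1+\tfrac12(2\Dm-\De),
\]
and~\eqref{eq:rep} gives part (c) for Model~1.

\subsection{Converse for Model 2}

We first show that, for small $t$, the profiles of the two channel outputs satisfy
\begin{equation}\label{eq:mask}
\delta_Z\le\delta_Y .
\end{equation}
Fix an input law. Let $q$ be the law of $X_0$, and let $u(x_0)=\bE[X_1|X_0=x_0]$. Using Parseval's identity for the first bound,
\[
\delta_Z=\tfrac14\sum_\chi\phi\big(\sqrt{2t'}\,\bE[\chi(X_0)X_1]\big)\le2t'\ln2\sum_{x_0}q^2u^2,\qquad
\delta_Y\ge D(X_0)+\frac t2\sum_{x_0}qu^2 .
\]
If $\max q\le1/3$, then~\eqref{eq:mask} follows from $\frac23\ln2<\frac12$. Otherwise Pinsker's inequality gives $D(X_0)\ge1/72$, whereas $\delta_Z=O(t)$.

Now take a sequence of codes, and omit the superscripts as before. Define
\[
\Phi(V)=2I(V;\bar Y)-I(V;Z)-I(V;A),
\]
and let $V_0=(K,F,X_0)$. Then $H(V_0|\bar Y)=o(n)$, so~\eqref{eq:fano} gives
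\begin{equation}\label{eq:lagr}
nR\le H(V_0|Z)+H(V_0|A)+o(n)=\Phi(V_0)+o(n).
\end{equation}

Let $S'$ and $S''$ be the subsequences of $S$ at the positions of type $1$ and of type $0$, and put $V=(V_0,S'')$. Then
\[
\Phi(V)-\Phi(V_0)=H(S''|V_0Z)-2H(S''|V_0\bar Y).
\]
Bob sees each bit of $S''$ except for an independent erasure of probability $\nu$. Expanding over the erased positions by the chain rule, and conditioning each term only on $V_0$ and the earlier bits of $S''$, gives $H(S''|V_0\bar Y)\le\nu H(S''|V_0)$. Since $2\nu\le1$,
\begin{equation}\label{eq:add}
\Phi(V_0)-\Phi(V)\le2\nu I(S'';Z|V_0)\le2\nu m\,\phi(\sqrt{2t'})=O(t^5)n+o(n).
\end{equation}

By~\eqref{eq:mask} and Lemma~\ref{lem:replace}, $D(Z)\le D(Y)\le D(\bar Y)$. Also $D(A)=0$. Hence
\begin{equation}\label{eq:phiD}
\Phi(V)\le2D(\bar Y|V)-D(Z|V)-D(A|V).
\end{equation}
Given $V$, the variables $F$, $X_0$, and $S''$ are known, and the masks in $Z$ can be removed. Let $\Om$ and $\Oe$ be formed from $(S',X_1)$ with $k=0$. Then
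\begin{align}
D(\bar Y|V)&=nh(t^2)+m\ln4+n(1-t^2)(1-\nu)\ln2+D(\Om|V),\nonumber\\
D(A|V)&=nh(t^2)+n(1-t^2)\ln2+D(S'|V),\label{eq:terms}\\
D(Z|V)&=D(\Oe|V).\nonumber
\end{align}
Equations~\eqref{eq:lagr}--\eqref{eq:terms} give $nR\le nR_2+\Psi(V)+O(t^5)n+o(n)$.

The length $n_1$ of $S'$ is a function of $V$, so Lemma~\ref{lem:core} applies for each value of $V$. It is binomial with mean $t^2n$, and $m\le\ell t^2n+o(n)$. Hence $\bE(m-\ell n_1)^+=o(n)$, and averaging yields
\[
C\le R_2+\frac{t^4}2\big(\ell^2+\ell-\omega(\ell)\big)+O(t^{17/4}).
\]
This is part (b) for Model~2.

\subsection{Achievability for Model 2}

By~\eqref{eq:rep} with $k=0$, we have $\Dm<\ell^2t^2$ for small $t$. We can thus choose $\alpha\in(0,1)$, with $\alpha=O(t)$, such that
\begin{equation}\label{eq:alpha}
(1-\alpha)\Dm+\alpha\ell\phi(\sqrt t)=\ell^2t^2+t^3 .
\end{equation}
Take $N$ source symbols and $\lfloor t^2N\rfloor$ groups of $\ell$ channel uses. Let $X_0$ be uniform in every use, and give each group an independent dither $\Sigma$. In the first $\lfloor(1-\alpha)t^2N\rfloor$ groups, send $X_{1,j}=\Sigma_jS$, where $S$ is a new source bit of type~$1$ for each group. In the other groups send $X_{1,j}=\Sigma_j$. Do the same if the bits of type~$1$ run out, an event whose probability vanishes as $N\to\infty$.

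Let $U$ be constant, and let $V$ consist of $F$, $S''$, $X_0$, and all the dithers. The channel inputs are i.i.d., uniform, and independent of the source. Hence $D(\bar Y)=D(Z)=0$, and~\eqref{eq:phiD} is an equality. The identities~\eqref{eq:terms} hold with $D(S'|V)=0$. By~\eqref{eq:nu} and~\eqref{eq:alpha}, as $N\to\infty$,
\[
\frac{I(V;\bar Y)-I(V;A)}N\to t^2\big[(1-\alpha)\Dm+\alpha\ell\phi(\sqrt t)-\ell^2t^2\big]=t^5>0 .
\]
So~\eqref{eq:bunincond} holds for large $N$. The rate in Theorem~\ref{th:bunin} is $\Phi(V)/N$ minus the left side above. Therefore
\[
C\ge R_2+t^2\Big[(1-\alpha)(2\Dm-\De)+\alpha\ell\big(2\phi(\sqrt t)-\phi(\sqrt{2t'})\big)\Big]-t^5 .
\]
Since $2\phi(\sqrt t)-\phi(\sqrt{2t'})=O(t^{3/2})$, part (c) for Model~2 follows from~\eqref{eq:rep}.

\section{Summary and Concluding Remarks}\label{sec:summary}

We showed that the less-noisy regimes in which the two-layer scheme of~\cite{bps} is optimal are the only less-noisy regimes with a finite-letter capacity formula. This holds for fixed small alphabets, with a degraded channel in one case and with no source at Eve in the other. In both cases we gave a scheme with a higher rate and a converse that matches it to second order at integer values of $\ell$. In the binary example of~\cite{bps}, the capacity leaves the less-noisy formula at once, but by an exponentially small amount.

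Some questions remain open. We have not found the second-order coefficient at fractional $\ell$, and our two exponents in Theorem~\ref{th:example} differ by a constant factor. We do not know whether a finite-letter formula exists when all alphabets are binary. Finally, Theorem~\ref{th:table} does not concern characterizations with unbounded auxiliary alphabets, such as those of~\cite{li,salek}.

\appendices

\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

Write $d=\dist(\ell,\bZ)$ and $D=D(S^n)$. By Marton's inequality~\cite{marton}, we can extend the probability space by independent uniform bits $e_1,\dots,e_n$ such that $\sum_i\Pr\{S_i\ne e_i\}\le\sqrt{nD/2}$. In the Hilbert space $L^2$ of this finite probability space, let $v_i=S_i-\bE S_i$ and $w_j=X_j-\bE X_j$. Define the operators
\[
\mathsf S=\sum_iv_i\otimes v_i,\qquad \mathsf X=\sum_jw_j\otimes w_j,\qquad \Pi=\sum_ie_i\otimes e_i .
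\]
The operator $\Pi$ is an orthogonal projection. The quantity $\Xi$ is the squared Hilbert--Schmidt norm of $\mathsf X-\ell\mathsf S$, whose rank is at most $n+m$.

We have $\|v_i\|_2\le1$ and $\|v_i-e_i\|_2^2\le4\Pr\{S_i\ne e_i\}$. By the Cauchy--Schwarz and arithmetic--geometric mean inequalities, the trace norm satisfies
\[
\trn{\mathsf S-\Pi}\le2\sum_i\|v_i-e_i\|_2\le4n^{3/4}D^{1/4}\le3\theta n+\theta^{-3}D .
\]
Therefore
\begin{equation}\label{eq:tr}
\trn{\mathsf X-\ell\Pi}\le\sqrt{(n+m)\Xi}+\ell\big(3\theta n+\theta^{-3}D\big).
\end{equation}

Next, put $a_{ji}=\bE[X_je_i]$ and $\rho_j=\|w_j-\Pi w_j\|_2$. We claim that
\begin{equation}\label{eq:fkn}
\sum_i\dist(a_{ji}^2,\bZ)\le70\rho_j^2 .
\end{equation}
This is a form of the theorem of~\cite{fkn}, and we follow the fourth-moment method of~\cite[Ch.~9]{odonnell}. Drop the index $j$. Let $\mu=\bE X$, $f=\mu+\sum_ia_ie_i$, and $g=f^2-\bE f^2$. Then $\|X-f\|_2=\rho$ and $\bE f^2=1-\rho^2$. Bonami's lemma states that a polynomial of degree $r$ in uniform bits has $L^4$ norm at most $3^{r/2}$ times its $L^2$ norm. Since $X^2=1$ and $\bE g=0$,
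\[
\|g\|_2^2=\bE\big[(f-X)(f+X)g\big]\le\rho\,\|f+X\|_4\|g\|_4\le3(1+\sqrt3)\,\rho\,\|g\|_2 ,
\]
so $\|g\|_2^2\le68\rho^2$. On the other hand,
\[
\|g\|_2^2=4\mu^2\sum_ia_i^2+4\sum_{i<i'}a_i^2a_{i'}^2\ge2\sum_ia_i^2(1-\rho^2-a_i^2).
\]
Thus $\sum_ia_i^2(1-a_i^2)\le35\rho^2$. The claim follows because $\dist(z,\bZ)\le2z(1-z)$ on $[0,1]$.

The trace norm dominates the sum of the absolute diagonal entries in any orthonormal basis. Using a basis that contains the $e_i$,
\[
\trn{\mathsf X-\ell\Pi}\ge\sum_i\Big|\sum_ja_{ji}^2-\ell\Big|+\sum_j\rho_j^2 .
\]
For each $i$ we have $d\le|\sum_ja_{ji}^2-\ell|+\sum_j\dist(a_{ji}^2,\bZ)$. Summing over $i$ and using~\eqref{eq:fkn},
\begin{equation}\label{eq:integer}
nd\le70\,\trn{\mathsf X-\ell\Pi}.
\end{equation}

Let $c=d/(70(1+\ell))$, so that $c^2(1+\ell)=\omega(\ell)$. Combine~\eqref{eq:tr} and~\eqref{eq:integer}, multiply by $2c$, and use $2c\sqrt{(n+m)\Xi}\le\Xi+c^2(n+m)$. This gives
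\[
\Xi\ge\omega(\ell)n-c^2(m-\ell n)-2c\ell\big(3\theta n+\theta^{-3}D\big).
\]
Since $c^2\le1$ and $2c\ell\le1$, the lemma follows.

\section{Proof of Theorem~\ref{th:second}(a)}\label{app:sep}

We may assume that $T$ contains $Q$ and that $V$ contains $U$.

\emph{Model 1.} Add to~\eqref{eq:sep} one half of the slack in the first constraint of~\eqref{eq:sepcond}. By degradedness, the channel terms satisfy
\[
I(T;Y|Q)-I(T;Z|Q)+\tfrac12I(Q;Y)\le c_2+D(Z|Q)-\tfrac12D(Y|Q)\le c_2 .
\]
The last step uses $\phi(u\sqrt t)\le\frac12\phi(u\sqrt{2t'})$.

For the source terms, repeat~\eqref{eq:split}--\eqref{eq:second} with $n=1$, $m=0$, and $V$ in place of $K$, conditioning throughout on $U$. Since $D(E_1|GU)\le4\ell t\,I(U;S|G)$, this gives
\[
I(V;B|U)-I(V;E|U)\le c_1+\tfrac12\ln2+4\ell t\,I(U;S|G)-I(U;B_2|B_1)+\tfrac12I(U;G|B_1).
\]
Moreover,
\[
I(U;A|B)=I(U;A|B_1)-I(U;B_2|B_1)\ge I(U;G|B_1)+(1-3\ell t')I(U;S|G)-I(U;B_2|B_1).
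\]
For small $t$ it follows that $I(V;B|U)-I(V;E|U)-\frac12I(U;A|B)\le c_1+\frac12\ln2$. Hence $\Rsep\le R_1$.

\emph{Model 2.} Add to~\eqref{eq:sep} the slack in the second constraint of~\eqref{eq:sepcond}. The result is at most
\[
\eta\big[I(T;Y|Q)-I(T;Z|Q)+I(T;Y)\big]+\big[2I(V;B)-I(V;A)\big].
\]
Adjoining $X_0$ to $T$ and $F$ to $V$ does not decrease either bracket. By~\eqref{eq:mask}, with $u=\bE[X_1|T]$, the first bracket is then at most
\[
2D(Y|T)-D(Z|T)=2\ln4+\bE\big[2\phi(u\sqrt t)-\phi(u\sqrt{2t'})\big]\le2\ln4 .
\]
By~\eqref{eq:extreme}, the second is at most
\[
h(t^2)+t^2(2\ell t-1)I(V;S|F=1)+(1-t^2)(1-2\nu)I(V;S|F=0).
\]
For small $t$ this is at most $h(t^2)+(1-t^2)(1-2\nu)\ln2$. Hence $\Rsep\le R_2$.

\section{Proof of Lemma~\ref{lem:convex}}\label{app:convex}

Let $\gamma$ be the standard Gaussian measure on $\bR^N$. Let $L$ be the density of $O^N$ with respect to $\gamma$, and put $\psi=\ln L$. Subscripts on $\psi$ denote partial derivatives in the coordinates $o_i$, and $\bE$ denotes expectation under $L\,d\gamma$. The density $L$ is a finite positive combination of products of Gaussian distribution functions. Hence $\psi$ and its derivatives grow at most polynomially, which justifies the differentiations and integrations by parts below.

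Put $u_i=\ln p_i$ and $\mathcal L_i=\partial_{o_i}^2-o_i\partial_{o_i}$. Changing $p_i$ applies the Ornstein--Uhlenbeck semigroup in coordinate $i$, so $\partial L/\partial u_i=-\frac12\mathcal L_iL$. The operators $\mathcal L_i$ commute, and $\int f\,\mathcal L_ig\,d\gamma=-\int\partial_{o_i}f\,\partial_{o_i}g\,d\gamma$. Let
\[
M_i=\mathcal L_iL/L=\mathcal L_i\psi+\psi_i^2 .
\]
For $\Gamma=D(O^N)=\int L\psi\,d\gamma$ we obtain $\partial\Gamma/\partial u_i=\frac12\bE\psi_i^2$, and
\begin{align*}
\frac{\partial^2\Gamma}{\partial u_i\partial u_j}
&=\tfrac14\bE[M_iM_j]+\tfrac14\int\mathcal L_jL\;\mathcal L_i\psi\,d\gamma\\
&=\tfrac12\bE[M_iM_j]-\tfrac14\int\mathcal L_jL\;\psi_i^2\,d\gamma
=\tfrac12\bE[M_iM_j]+\tfrac12\bE[\psi_i\psi_{ij}\psi_j].
\end{align*}
The matrix $(\bE[M_iM_j])$ is positive semidefinite.

The law of $O^N$ is a mixture of Gaussians with covariance $\operatorname{diag}(1-p_i)$. The Hessian of its log-density is therefore at least $-\operatorname{diag}(1/(1-p_i))$. It follows that the matrix $(\psi_{ij})$ is at least $-\operatorname{diag}(p_i/(1-p_i))$. Thus, for every vector $v$,
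\begin{equation}\label{eq:hess}
\sum_{i,j}v_iv_j\frac{\partial^2\Gamma}{\partial u_i\partial u_j}\ge-\sum_iv_i^2\,\frac{p_i}{1-p_i}\,\frac{\partial\Gamma}{\partial u_i}.
\end{equation}
Along a path on which each $\xi_i=u_i-e^{u_i}$ is affine, we have $u_i''=(u_i')^2p_i/(1-p_i)$. By~\eqref{eq:hess} with $v=u'$,
\[
\Gamma''=\sum_{i,j}u_i'u_j'\frac{\partial^2\Gamma}{\partial u_i\partial u_j}+\sum_iu_i''\frac{\partial\Gamma}{\partial u_i}\ge0 .
\]
This proves the lemma.

\end{document}
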